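\documentclass[11pt,reqno]{amsart}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\ep{\epsilon}
\def\ka{\kappa}
\def\om{\omega}
\def\de{\delta}
\def\La{\Lambda}
\def\cL{\mathcal{L}}

\begin{document}

\title[Nonlocal Fisher-KPP fronts: a short proof]{A short proof of the existence, regularity and stability of nonlocal Fisher-KPP fronts in time heterogeneous media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorems of W.~Shen and Z.~Shen on transition fronts of nonlocal Fisher-KPP equations with general time dependence. The method is to read the equation, at each fixed point of space, as an ordinary differential equation in time. We first obtain the fronts as monotone limits trapped between explicit exponentials. Next, one inequality for an integrating factor gives an integral formula for the space derivative, from which strict monotonicity, regularity and the limits of the derivative are read off. Finally, a sliding argument on lines of fixed position proves asymptotic stability, without assuming that the state $1$ is exponentially stable.
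\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns the nonlocal dispersal equation
\begin{equation}\label{main-eqn}
u_{t}=J\ast u-u+f(t,u),\quad (t,x)\in\R\times\R,
\end{equation}
under the following hypotheses.

\begin{itemize}
\item[\bf(H1)] {\it The kernel $J\in C^{1}(\R)$ is even and nonnegative, $\int_{\R}J=1$, and $\int_{\R}(J(y)+|J'(y)|)e^{\lambda y}dy<\infty$ for every $\lambda\in\R$.}

\item[\bf(H2)] {\it The function $f:\R\times[0,1]\to\R$ is continuous, is $C^{2}$ in $u$ with $K:=\sup(|f_{u}|+|f_{uu}|)<\infty$, and vanishes at $u=0$ and $u=1$. Moreover,
\begin{itemize}
\item $f(t,u)\leq a(t)u$, where $a(t):=f_{u}(t,0)$ and $a_{\inf}:=\inf_{\R}a>0$;
\item $\inf_{\R\times I}f>0$ for every compact interval $I\subset(0,1)$;
\item $f_{u}\leq0$ on $\R\times[\theta_{1},1]$ for some $\theta_{1}\in(0,1)$.
\end{itemize}}
\end{itemize}

These hypotheses are implied by those of Shen and Shen \cite{ShSh16}. In particular, the second item in (H2) follows from their bound $f(t,u)\geq a(t)g(u)$, in which $g$ is continuous and positive on $(0,1)$. We do not assume that $f(t,u)/u$ is monotone in $u$.

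By a solution we mean a Borel function with values in $[0,1]$ that is $C^{1}$ in $t$ and satisfies \eqref{main-eqn} pointwise. Following Berestycki and Hamel \cite{BeHa12}, a solution $u:\R\times\R\to(0,1)$ is a \textit{transition front} with \textit{interface location function} $X$ if $u(t,x+X(t))$ tends to $1$ as $x\to-\infty$ and to $0$ as $x\to\infty$, uniformly in $t\in\R$.

Fronts of nonlocal Fisher-KPP equations have been studied in homogeneous media \cite{CaCh04,CoDu07}, in periodic media \cite{RaShZh} and in space heterogeneous media \cite{LiZl16}. For \eqref{main-eqn}, existence, regularity and stability were established in \cite{ShSh16}. Our purpose is to give a simpler proof of those results. To state them, put
\begin{equation*}
\La(\ka)=\int_{\R}J(y)e^{\ka y}dy-1\geq0,\qquad c^{\ka}(t)=\frac{1}{\ka}\bigg(\La(\ka)t+\int_{0}^{t}a(s)ds\bigg).
\end{equation*}
The function $\ka\La'(\ka)-\La(\ka)$ has derivative $\ka\La''(\ka)\geq\ka\int_{\R}J(y)y^{2}dy$, so it increases from $0$ to $\infty$ on $[0,\infty)$. Define $\ka_{*}>0$ by
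\begin{equation}\label{kappa-star}
\ka_{*}\La'(\ka_{*})-\La(\ka_{*})=\underline{a}:=\liminf_{t-s\to\infty}\frac{1}{t-s}\int_{s}^{t}a(\tau)d\tau.
\end{equation}
The number $\underline{a}\geq a_{\inf}$ is the \textit{least mean} of $a$, in the terminology of Nadin and Rossi \cite{NaRo12}.

\begin{thm}\label{thm-tf}
Suppose (H1) and (H2) hold, and let $\ka\in(0,\ka_{*})$. Then \eqref{main-eqn} has a transition front $U$ with interface location function $X=c^{\ka}$ such that
\begin{itemize}
\item[\rm(i)] $U$ is strictly decreasing in $x$;
\item[\rm(ii)] $e^{\ka x}U(t,x+X(t))\to1$ as $x\to\infty$, uniformly in $t\in\R$;
\item[\rm(iii)] $U$ is continuously differentiable in $x$, and $\sup_{\R\times\R}|U_{x}|/U<\infty$;
\item[\rm(iv)] $U_{x}(t,x+X(t))\to0$ as $x\to-\infty$, uniformly in $t\in\R$;
\item[\rm(v)] $(U_{x}/U)(t,x+X(t))\to-\ka$ as $x\to\infty$, uniformly in $t\in\R$.
\end{itemize}
\end{thm}

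\begin{thm}\label{thm-stability}
Suppose (H1) and (H2) hold, let $\ka\in(0,\ka_{*})$, and let $U$ be any front with the properties in Theorem \ref{thm-tf}. Let $u$ solve \eqref{main-eqn} for $t\geq t_{0}$ with uniformly continuous initial data $u_{0}:\R\to[0,1]$. If
\begin{equation*}
\liminf_{x\to-\infty}u_{0}(x)>0\quad\text{and}\quad\lim_{x\to\infty}\frac{u_{0}(x)}{U(t_{0},x)}=1,
\end{equation*}
then
\begin{equation*}
\lim_{t\to\infty}\sup_{x\in\R}\bigg|\frac{u(t,x)}{U(t,x)}-1\bigg|=0.
\end{equation*}
\end{thm}

These statements contain Theorems 1.1 and 1.3 of \cite{ShSh16}. Those theorems treat $\ka\in(0,\ka_{0}]$ for a number $\ka_{0}$ satisfying $\ka_{0}\La'(\ka_{0})-\La(\ka_{0})<a_{\inf}$, so that $\ka_{0}<\ka_{*}$. The second of them also assumes that $f_{u}$ has a negative upper bound near $u=1$, which we do not need.

The proof in \cite{ShSh16} relies on three outside tools. Its sub-solution is built from a traveling wave of an auxiliary reaction-diffusion equation, using estimates from \cite{Zl12,LiZl16}. Its regularity statement comes from the general theory in \cite{ShSh-reg}. Its stability proof uses a uniform steepness estimate, obtained as in \cite{ShSh-ign}, to construct sub- and super-solutions for a squeezing argument.

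Among later works, Ducrot and Jin \cite{DuJi22} constructed fronts in the range determined by the least mean, also for time dependent kernels, so we claim no novelty for the threshold $\ka_{*}$. Zhao and Yuan \cite{ZhYu23} proved existence and stability for the logistic nonlinearity. Shen \cite{Sh17} proved stability by means of the part metric, for compactly supported kernels and strictly decreasing $f(t,u)/u$.

We use none of these results, and no compactness theorem. Since $X'$ lies between two positive constants, each line $x=\text{const}$ crosses a strip $|x-X(t)|\leq R$ in bounded time. On such a line \eqref{main-eqn} is a scalar ordinary differential equation forced by $J\ast u$. Integrating it gives the convergence to $1$ behind the interface, the formula \eqref{formula} for $U_{x}$, and both estimates needed for stability.

Several ingredients are borrowed. Barriers made of two exponentials are classical, and their adaptation to the least mean follows \cite{NaRo12}; the same barriers and approximating solutions appear in \cite{ZhYu23}. Integrating the equation for difference quotients from $t=-\infty$ is the idea of \cite{ShSh-reg}, and variation of constants is used for (iv) in \cite{ShSh16}. Minimizing over shifts is the sliding method \cite{BeNi91}, which is also the frame of the stability proof in \cite{ShSh16}. The simplifications here are the one-step bound \eqref{factor}, which yields (i) and (iii)--(v) together, and the replacement of steepness and squeezing by two scalar differential inequalities.

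Section \ref{sec-barriers} estimates solutions ahead of and behind the interface. Theorem \ref{thm-tf} is proved in Section \ref{sec-tf}, and Theorem \ref{thm-stability} in Section \ref{sec-stability}.

\section{Sub- and super-solutions and basic estimates}\label{sec-barriers}

From now on, (H1) and (H2) are in force and $\ka\in(0,\ka_{*})$ is fixed. We write
\begin{equation*}
X=c^{\ka},\qquad z=x-X(t),\qquad\phi(t,x)=e^{-\ka z},\qquad\cL w=w_{t}-J\ast w+w-a(t)w.
\end{equation*}
The letters $c,C$ denote positive constants that may change from line to line. Note that $c\leq X'\leq C$ and $\phi_{t}=(\La(\ka)+a)\phi$. By (H2),
\begin{equation}\label{taylor}
0\leq a(t)u-f(t,u)\leq Ku^{2},\qquad|f_{u}(t,u)-a(t)|\leq Ku.
\end{equation}

\subsection{Comparison principle}

We need a version that allows unbounded barriers.

\begin{lem}\label{lem-comparison}
Let $w$ be a Borel function on $[s,\infty)\times\R$ that is bounded above and $C^{1}$ in $t$. If $w(s,\cdot)\leq0$, and $w_{t}\leq J\ast w+Kw$ wherever $w>0$, then $w\leq0$.
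\end{lem}
\begin{proof}
Let $N(t)=\sup_{x}\max\{w(t,x),0\}$. Integrating from the last time at which $w(\cdot,x)\leq0$ gives $N(t)\leq(1+K)\int_{s}^{t}N$. Gronwall's inequality gives $N=0$.
\end{proof}

The differential inequality holds if $w$ is the difference of two solutions, or if $\cL w\leq0$ wherever $w>0$. With $f$ extended by zero, \eqref{main-eqn} is a Lipschitz ordinary differential equation in the space of bounded uniformly continuous functions. Hence uniformly continuous data with values in $[0,1]$ have unique global solutions, which stay in $[0,1]$ and preserve order. By comparison with translates, nonincreasing data have solutions that are nonincreasing in $x$.

\subsection{The estimate ahead of the interface}

Direct computation gives $\cL\phi=0$ and
\begin{equation*}
\cL(\phi^{p})=\gamma(t)\phi^{p},\qquad\gamma(t)=(p-1)a(t)+p\La(\ka)-\La(p\ka).
\end{equation*}
The least mean of $\gamma$ vanishes at $p=1$, and its $p$-derivative there is $\underline{a}+\La(\ka)-\ka\La'(\ka)>0$ by \eqref{kappa-star}. Fix $p\in(1,2]$ for which this least mean is positive. Then $c(t-s)-C\leq\int_{s}^{t}\gamma\leq C(t-s)$ for $s\leq t$, so
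\begin{equation*}
m(t)=\int_{-\infty}^{t}e^{-\int_{s}^{t}\gamma}\,ds
\end{equation*}
lies between two positive constants and solves $m'+\gamma m=1$. Thus $\chi:=m\phi^{p}$ satisfies $\cL\chi=\phi^{p}$.

\begin{lem}\label{lem-ahead}
Let $u$ be a solution for $t\geq s$, and let $\ep\geq0$ and $M\geq K$. If
\begin{equation}\label{barriers}
(1-\ep)\phi-M\chi\leq u\leq(1+\ep)\phi+M\chi
\end{equation}
at $t=s$, then \eqref{barriers} holds for all $t\geq s$. In particular, if $u(s,x)/\phi(s,x)\to1$ as $x\to\infty$, then
\begin{equation}\tag{A}\label{A}
u/\phi\to1\quad\text{as }z\to\infty,\ \text{uniformly in }t>s.
\end{equation}
\end{lem}
\begin{proof}
The function $w=u-(1+\ep)\phi-M\chi$ satisfies $w\leq1$ and $\cL w\leq0$. The function $w=(1-\ep)\phi-M\chi-u$ is bounded above because $p>1$. Where it is positive we have $u<\phi$, so \eqref{taylor} gives
\begin{equation*}
\cL w=au-f(t,u)-M\phi^{p}\leq Ku^{p}-M\phi^{p}\leq0.
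\end{equation*}
Lemma \ref{lem-comparison} applies to both functions and proves \eqref{barriers}.

If $u(s,x)/\phi(s,x)\to1$, then for each $\ep>0$ the inequalities \eqref{barriers} hold at $t=s$ for some large $M$. Since $\chi/\phi\leq Ce^{-(p-1)\ka z}$, we obtain \eqref{A}.
\end{proof}

\subsection{The estimate behind the interface}

The next lemma allows $s=-\infty$, in which case the restrictions on $t$ are void.

\begin{lem}\label{lem-behind}
Let $u$ be a solution for $t>s$ that is nonincreasing in $x$ and satisfies \eqref{A}. Then, with $\Omega_{R}=\{(t,x):t>s+R,\ z<-R\}$,
\begin{equation}\tag{B}\label{B}
u\geq c\min\{1,\phi\}\ \text{ for }t>s,\qquad\text{and}\qquad\lim_{R\to\infty}\inf_{\Omega_{R}}u=1.
\end{equation}
\end{lem}
\begin{proof}
The lower bound follows from \eqref{A} and monotonicity. Hence $\inf_{\Omega_{R}}u$ increases to some $\mu\in(0,1]$ as $R\to\infty$. Suppose $\mu<1$, and choose $\ep>0$ so that $f\geq4\ep$ on $\R\times[\mu-\ep,\mu+\ep]$. For large $R$ we have $u\geq\mu-\ep$ and $J\ast u\geq\mu-2\ep$ in $\Omega_{R}$. At every point of $\Omega_{R}$ where $u\leq\mu+\ep$, therefore,
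\begin{equation*}
u_{t}\geq(\mu-2\ep)-(\mu+\ep)+4\ep=\ep.
\end{equation*}
Let $R'=R+2+2\sup X'$. If $(t,x)\in\Omega_{R'}$, then the segment $[t-2,t]\times\{x\}$ lies in $\Omega_{R}$, and so $u(t,x)\geq\mu+\ep$. This contradicts $\inf_{\Omega_{R'}}u\leq\mu$.
\end{proof}

\section{Construction and regularity of transition fronts}\label{sec-tf}

\begin{proof}[Proof of Theorem \ref{thm-tf}]
\textbf{Step 1. The front and property (ii).} Let $u^{n}$ be the solution equal to $\min\{1,\phi\}$ at $t=-n$. It is nonincreasing in $x$. Since $\phi-\min\{1,\phi\}\leq\phi^{p}$, Lemmas \ref{lem-ahead} and \ref{lem-comparison} give, with $M=\max\{K,1/\inf m\}$,
\begin{equation}\label{sandwich}
\phi-M\chi\leq u^{n}\leq\min\{1,\phi\},\quad t\geq-n.
\end{equation}
The upper bound shows that $u^{n+1}\leq u^{n}$ at $t=-n$, and hence afterwards. So $u^{n}$ decreases to a function $U$ on $\R\times\R$ that is nonincreasing in $x$ and obeys \eqref{sandwich}. By dominated convergence in the time-integrated equation, $U$ is a solution. Now \eqref{sandwich} gives (ii), and Lemma \ref{lem-behind} gives \eqref{B} with $s=-\infty$. Thus $U$ has the limits required of a transition front. The inequalities $0<U<1$ will follow from (i).

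\medskip

\noindent\textbf{Step 2. A formula for $U_{x}$.} Choose $R>0$ so that $U\geq\theta_{1}$ for $z\leq1-R$, and set $\om=\min\{\phi,e^{\ka R}\}$. Then
\begin{equation}\label{weight}
c\,\om\leq U\leq\om,\qquad\om(t,x+y)\leq e^{\ka|y|}\om(t,x).
\end{equation}
For $|h|\leq1$, let
\begin{equation*}
b_{h}(t,x)=\int_{0}^{1}f_{u}\big(t,(1-\sigma)U(t,x)+\sigma U(t,x+h)\big)d\sigma.
\end{equation*}
Where $z<-R$, we have $b_{h}\leq0$ and $\om_{t}=0$. Where $z>-R$, we have $b_{h}\leq a+Ke^{\ka}\om$ by \eqref{taylor} and \eqref{weight}, while $\om_{t}\geq a\om\geq a_{\inf}\om$. In both regions,
\begin{equation*}
b_{h}\leq\partial_{t}\Big(\ln\om+\frac{Ke^{\ka}}{a_{\inf}}\,\om\Big).
\end{equation*}
Since $\om$ is bounded, integration in time gives
\begin{equation}\label{factor}
E_{h}(r,t,x):=\exp\int_{t-r}^{t}\big(b_{h}(\tau,x)-1\big)d\tau\leq Ce^{-r}\frac{\om(t,x)}{\om(t-r,x)},\quad r\geq0.
\end{equation}

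For $0<|h|\leq1$, the quotient $D_{h}(t,x)=(U(t,x+h)-U(t,x))/h$ solves
\begin{equation*}
\partial_{t}D_{h}=(b_{h}-1)D_{h}+F_{h},\qquad F_{h}(t,x)=\int_{0}^{1}(J'\ast U)(t,x+\sigma h)d\sigma.
\end{equation*}
Here we used that $J\ast U$ has the continuous $x$-derivative $J'\ast U$. By \eqref{weight} and (H1), $|F_{h}|\leq C\om$ and $|D_{h}|\leq C\om/|h|$. By \eqref{factor}, the term $E_{h}(r,t,x)D_{h}(t-r,x)$ in the variation of constants formula tends to $0$ as $r\to\infty$. Hence
\begin{equation*}
D_{h}(t,x)=\int_{0}^{\infty}E_{h}(r,t,x)F_{h}(t-r,x)dr,
\end{equation*}
and the integrand is at most $Ce^{-r}\om(t,x)$ in absolute value, uniformly in $h$. In particular $|D_{h}|\leq C\om$. So $U$ is continuous in $x$, and $b_{h}\to b_{0}=f_{u}(t,U)$ as $h\to0$. Dominated convergence now shows that $U_{x}$ exists and
\begin{equation}\label{formula}
U_{x}(t,x)=\int_{0}^{\infty}E_{0}(r,t,x)\,(J'\ast U)(t-r,x)dr,
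\end{equation}
with the same bound $Ce^{-r}\om(t,x)$ on the integrand.

\medskip

\noindent\textbf{Step 3. The remaining properties.} The bound just stated justifies each passage to the limit in \eqref{formula} below. We take limits along arbitrary sequences $(t_{n},x_{n})$ with $z_{n}\to\pm\infty$, so they are uniform in $t$. First, $\int_{\R}J'=0$ and $\int_{\R}J'(y)e^{\ka y}dy=-\ka(1+\La(\ka))$. Together with \eqref{B}, (ii) and $U\leq\min\{1,\phi\}$, this gives
\begin{equation}\label{forcing}
\lim_{z\to-\infty}J'\ast U=0,\qquad\lim_{z\to\infty}\frac{J'\ast U}{\phi}=-\ka(1+\La(\ka)).
\end{equation}

(i) We have $J'\ast U=(J\ast U)_{x}\leq0$. By \eqref{forcing}, $(J'\ast U)(t-r,x)<0$ for large $r$. Hence $U_{x}<0$.

(iii) The integrand in \eqref{formula} is continuous in $x$, so $U_{x}$ is too. Moreover $|U_{x}|\leq C\om\leq CU$.

(iv) For each fixed $r$, the integrand tends to $0$ as $z\to-\infty$, by \eqref{forcing}.

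(v) For large $z$ we have $\om(t,x)=\phi(t,x)$. The integrand divided by $\phi(t,x)$ equals
\begin{equation*}
\exp\bigg(\int_{t-r}^{t}\big(b_{0}(\tau,x)-a(\tau)-1-\La(\ka)\big)d\tau\bigg)\frac{J'\ast U}{\phi}(t-r,x).
\end{equation*}
By \eqref{taylor} and \eqref{forcing}, this tends to $-\ka(1+\La(\ka))e^{-(1+\La(\ka))r}$ as $z\to\infty$. Integrating in $r$ gives $U_{x}/\phi\to-\ka$, and (ii) completes the proof.
\end{proof}

\section{Stability of transition fronts}\label{sec-stability}

Let $u$ and $U$ be as in Theorem \ref{thm-stability}, and put $s=t_{0}+1$.

\subsection{Front-like behavior of the solution}

\begin{lem}\label{lem-front-like}
For $t>s$, both $u$ and $U$ satisfy \eqref{A} and \eqref{B} and are bounded by $C\phi$.
\end{lem}
\begin{proof}
Property \eqref{A} holds for $U$ by (ii), and for $u$ on $t>t_{0}$ by Lemma \ref{lem-ahead}. It implies the bound $C\phi$. Lemma \ref{lem-behind} gives \eqref{B} for $U$.

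Since $u_{t}\geq J\ast u-u$, iteration gives $u(s,\cdot)\geq e^{-1}\sum_{k\geq0}J^{\ast k}\ast u_{0}/k!$. As $J\ast J$ is positive near $0$, the function $u(s,\cdot)$ is positive everywhere. It is also continuous and has a positive lower limit at $-\infty$. Therefore
\begin{equation*}
\underline{u}_{0}(x):=\inf_{y\leq x}u(s,y)
\end{equation*}
is positive, nonincreasing and uniformly continuous. Because $u(s,x)/\phi(s,x)\to1$ and $\phi(s,\cdot)$ decreases to $0$, we also have $\underline{u}_{0}(x)/\phi(s,x)\to1$ as $x\to\infty$. The solution starting from $\underline{u}_{0}$ at time $s$ satisfies \eqref{B} by Lemmas \ref{lem-ahead} and \ref{lem-behind}, and it lies below $u$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-stability}}

By \eqref{A}, $u/U$ is uniformly close to $1$ for $z\geq R$ when $R$ is large. By \eqref{B}, $U$ has a positive lower bound for $z\leq R$. So it suffices to prove that $\sup_{x}|u-U|\to0$.

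We treat the upper and lower bounds together. For $\xi\geq0$, let $(v_{\xi},w_{\xi})$ be one of the two families of pairs of solutions
\begin{equation*}
\big(u(t,x),\,U(t,x-\xi)\big)\qquad\text{and}\qquad\big(U(t,x+\xi),\,u(t,x)\big),
\end{equation*}
and set
\begin{equation*}
d_{\xi}=v_{\xi}-w_{\xi},\qquad\ell(\xi)=\limsup_{t\to\infty}\sup_{x\in\R}d_{\xi}(t,x)\geq0.
\end{equation*}
We must show that $\ell(0)=0$ for each family. By (iii), $|d_{\xi}-d_{\zeta}|\leq C|\xi-\zeta|$, so $\ell$ is continuous. Subtracting the two equations shows that, for each $\eta>0$ and all large $t$,
\begin{equation}\label{ode}
\partial_{t}d_{\xi}=J\ast d_{\xi}+(b-1)d_{\xi}\leq\ell(\xi)+\eta+(b-1)d_{\xi}.
\end{equation}
Here $b(t,x)$ is the average of $f_{u}(t,\cdot)$ between $w_{\xi}$ and $v_{\xi}$. Thus $|b|\leq K$, and $b\leq0$ where both solutions are at least $\theta_{1}$.

Given $R>0$, we put $\tau=2R/\inf X'$. If $|x-X(t)|\leq R$, then
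\begin{equation}\label{crossing}
R\leq x-X(t-\tau)\leq R+\tau\sup X'.
\end{equation}

\medskip

\noindent\textbf{Step 1.} \textit{If, for all large $t$, we have $w_{\xi}\geq\theta_{1}$ wherever $d_{\xi}>0$, then $\ell(\xi)=0$.}

Suppose $\ell=\ell(\xi)>0$. By Lemma \ref{lem-front-like}, there is $R$ such that $d_{\xi}\leq\ell/2$ for $|z|\geq R$ and large $t$. Let $|z|\leq R$, with $t$ large. Then $d_{\xi}(t-\tau,x)\leq\ell/2$ by \eqref{crossing}. By \eqref{ode} and the hypothesis, $\partial_{t}d_{\xi}\leq\ell+\eta-d_{\xi}$ wherever $d_{\xi}>0$. Comparison with the positive solution of $y'=\ell+\eta-y$, $y(t-\tau)=\ell/2$, gives
\begin{equation*}
d_{\xi}(t,x)\leq(\ell+\eta)(1-e^{-\tau})+\tfrac{1}{2}\ell e^{-\tau}.
\end{equation*}
The right side is at least $\ell/2$, so this bound holds for all $x$. Letting $t\to\infty$ and then $\eta\to0$, we get $\ell\leq\ell(1-e^{-\tau}/2)$, a contradiction.

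\medskip

\noindent\textbf{Step 2.} \textit{We have $\ell(\xi)=0$ for large $\xi$.}

By \eqref{B}, for large $t$, each of $u$ and $U$ is at least $c\phi$ wherever it is less than $\theta_{1}$. Both are at most $C\phi$. For either family it follows that $v_{\xi}\leq Ce^{-\ka\xi}w_{\xi}$ wherever $w_{\xi}<\theta_{1}$, with $C$ independent of $\xi$. Step 1 applies as soon as $Ce^{-\ka\xi}\leq1$.

\medskip

\noindent\textbf{Step 3.} \textit{If $\xi>0$ and $\ell(\xi)=0$, then $\ell(\zeta)=0$ for some $\zeta\in(0,\xi)$.}

By \eqref{A}, as $z\to\infty$ the ratio $d_{\zeta}/\phi$ tends to $1-e^{\ka\zeta}$ or to $e^{-\ka\zeta}-1$, according to the family, uniformly in $t>s$ and $\zeta\in[\xi/2,\xi]$. Using also \eqref{B}, choose $R$ so that, for all these $\zeta$ and all large $t$,
\begin{equation}\label{ends}
d_{\zeta}\leq-c\phi\ \text{ for }z\geq R,\qquad w_{\zeta}\geq\theta_{1}\ \text{ for }z\leq-R.
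\end{equation}
Let $|z|\leq R$, with $t$ large. By \eqref{crossing} and \eqref{ends}, $d_{\xi}(t-\tau,x)\leq-\de$ for some $\de>0$ independent of $(t,x)$. Integrating \eqref{ode} with $\ell(\xi)=0$ gives
\begin{equation*}
d_{\xi}(t,x)\leq-\de e^{-(K+1)\tau}+\eta\tau e^{K\tau}.
\end{equation*}
Fix $\eta$ so small that the right side is negative. Since $|d_{\zeta}-d_{\xi}|\leq C|\zeta-\xi|$, there is $\zeta\in[\xi/2,\xi)$ such that $d_{\zeta}\leq0$ for $|z|\leq R$ and large $t$. Together with \eqref{ends}, this is the hypothesis of Step 1 for $\zeta$. Hence $\ell(\zeta)=0$.

\medskip

The zero set of $\ell$ in $[0,\infty)$ is closed, and it is nonempty by Step 2. By Step 3 its least element is $0$. This proves Theorem \ref{thm-stability}.\qed

\end{document}
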